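# A short proof that skew-adjointness, renormalization and uniqueness are equivalent for the continuity equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ be a compactly supported, square-integrable, divergence-free vector field. Gusev, Korobkov, Panov and Zamana proved that three properties are equivalent: essential skew-adjointness of $v\cdot\nabla$, the renormalization property, and unique solvability of the continuity equation in both time directions. We give a short proof from first principles. It uses no semigroups, spectral theory, extension theory or approximation of $v$. The same proof works when compact support is replaced by the DiPerna–Lions growth condition.

## 1. The theorem

All functions are real-valued. Let $H=L^2(\mathbb R^d)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\mathcal D=C_c^\infty(\mathbb R^d)$. Fix a nonempty bounded open interval $I=(a,b)$ and a divergence-free field $v\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$. Thus

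$$
\int v\cdot\nabla\zeta\,dx=0\qquad\text{for all }\zeta\in C^1_c(\mathbb R^d). \tag{1}
$$

**The operator.** Define $A_0\varphi=v\cdot\nabla\varphi$ on the domain $\mathcal D\subset H$. Applying (1) to a product of two test functions shows that $A_0$ is skew-symmetric. It therefore has a closure $A$, and

$$
A^*=A_0^*,\qquad A\subset -A^*,\qquad (Au,u)=0\quad\text{for }u\in D(A).
$$

The operator $A_0$ is *essentially skew-adjoint* if $A^*=-A$.

**Solutions.** Put $L=\partial_t+v\cdot\nabla$. A *solution* of the continuity equation $\partial_t\rho+\operatorname{div}(\rho v)=0$ is a function $\rho\in L^\infty(I;H)$ such that

$$
\int_I(\rho,L\Phi)\,dt=0\qquad\text{for all }\Phi\in C_c^\infty(I\times\mathbb R^d).
$$

It is enough to test with products $\psi(t)\varphi(x)$: approximate $\Phi$ in $C^1$ by polynomials multiplied by a fixed product cutoff. So $\rho\in L^\infty(I;H)$ is a solution exactly when, for every $\varphi\in\mathcal D$,

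$$
\frac{d}{dt}(\rho,\varphi)=(\rho,A_0\varphi)\qquad\text{in distributions on }I. \tag{2}
$$

In that case $t\mapsto(\rho(t),\varphi)$ has an absolutely continuous representative. The condition $\rho|_s=\rho_0$ means that, for every $\varphi$, this representative equals $(\rho_0,\varphi)$ at $t=s$. Hence $\rho$ is a solution with $\rho|_s=\rho_0$ exactly when, for every $\varphi\in\mathcal D$,

$$
(\rho(t),\varphi)=(\rho_0,\varphi)+\int_s^t(\rho(\tau),A_0\varphi)\,d\tau\qquad\text{for a.e. }t\in I. \tag{3}
$$

**Renormalization.** A function $\beta\in C^1(\mathbb R)$ is *admissible* if $\beta(0)=0$ and $\beta'$ is bounded. The field $v$ has the *renormalization property* if $\beta(\rho)$ is a solution whenever $\rho$ is a solution and $\beta$ is admissible. No condition on the traces of $\beta(\rho)$ is imposed.

These notions agree with those of [GKPZ].

**Theorem.** *Let $v\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$ be divergence-free, and assume that*

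$$
\frac{|v|}{1+|x|}\in L^1(\mathbb R^d)+L^\infty(\mathbb R^d). \tag{G}
$$

*Then the following are equivalent.*

- **(i)** *$A_0$ is essentially skew-adjoint.*
- **(ii)** *$v$ has the renormalization property in the class $L^\infty(I;H)$.*
- **(iii)** *For every $s\in I$ and $\rho_0\in H$ there is exactly one solution $\rho\in L^\infty(I;H)$ with $\rho|_s=\rho_0$.*

Condition (G) holds for every $v\in L^2+L^\infty$. The case of compactly supported $v\in L^2$ is the main result, Theorem 1.2, of [GKPZ].

## 2. Earlier proofs and what is new

Nelson conjectured that (i) holds for every compactly supported divergence-free $v\in L^2$, and Aizenman [A] gave a counterexample. Renormalization for transport equations and condition (G) come from DiPerna and Lions [DL]. The known equivalences are as follows.

- Bouchut and Crippa [BC, Theorem 2.1] treated bounded, possibly time-dependent fields. They showed that forward and backward uniqueness is equivalent to renormalization together with strong time continuity, and also to a space-time smooth approximation property.
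- Panov [P1, Theorem 1.1] proved the equivalence of skew-adjointness, renormalization and uniqueness for bounded autonomous fields and locally square-integrable solutions.
- Panov [P2, Corollary 3.1] proved that two-sided uniqueness is equivalent to essential skew-adjointness for any densely defined skew-symmetric operator. That result does not concern renormalization.
- Gusev, Korobkov, Panov and Zamana [GKPZ] proved the full equivalence for compactly supported $v\in L^2$. To my knowledge, theirs is the only earlier proof for unbounded fields.

The contribution of this note is a simpler proof, based on two changes.

**No space-time operator theory.** The longest part of the proof in [GKPZ] is (i)⇒(ii). It first establishes that $\partial_t+v\cdot\nabla$ is essentially skew-adjoint on $L^2(\mathbb R^{d+1})$. This uses Stone's theorem, an auxiliary group on $L^2(\mathbb R;H)$, its resolvent, and several density arguments (Lemma 2.1 and Propositions 4.3 and 4.5 there).

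That step can be omitted. A solution mollified *in time only* takes its values in $D(A^*)$, by the definition of the adjoint. Under (i), the spatial chain rule then applies at each fixed time.

**No groups or semigroups.** For (iii)⇒(i), the proof in [GKPZ] builds solutions from regularized flows, forms the solution group, identifies its generator, and invokes the classification of skew-adjoint extensions (Theorems 2.9 and 2.14, Propositions 3.1 and 3.2). The shorter argument in [P2, Theorem 3.3] compares an exponentially growing solution with a contraction semigroup. That semigroup is constructed using the Cayley transform, maximal extensions and the Lumer–Phillips theorem.

We keep Panov's exponential solution. To rule it out, one needs only a single solution whose norm does not exceed that of its data. The Hahn–Banach theorem supplies one directly, and this also gives the existence assertion in (iii).

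The individual tools are classical. Lemma 1 is the duality method for hyperbolic equations; see [H, §23.1]. Time averaging to enter the domain of an operator is familiar from semigroup theory; compare [B]. Lemma 2 is the chain rule of [GKPZ, Proposition 4.1]. The implication (ii)⇒(iii) is the usual argument, as in [GKPZ, Theorem 2.13], run with a bounded $\beta$ so that (G) suffices. The proof ends with von Neumann's range criterion [RS, Theorem VIII.3].

All of these steps are proved below. Beyond basic real analysis and Hilbert space theory, we use only the Hahn–Banach theorem and the isometric duality $L^1(J;H)^*=L^\infty(J;H)$ for an interval $J$.

## 3. The proof

**Lemma 1 (existence).** *For every $s\in I$ and $\rho_0\in H$ there is a solution with $\rho|_s=\rho_0$ and $\|\rho(t)\|\le\|\rho_0\|$ for a.e. $t\in I$.*

*Proof.* Let $J_-=(a,s)$ and $J_+=(s,b)$, and let $\Phi\in C_c^\infty(I\times\mathbb R^d)$. Skew-symmetry gives $(\Phi,\partial_t\Phi)=(\Phi,L\Phi)$. Hence $\big|\frac{d}{dt}(\|\Phi\|^2+\delta)^{1/2}\big|\le\|L\Phi\|$ for every $\delta>0$. Integrating over $J_\pm$ and letting $\delta\to0$, we obtain

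$$
\|\Phi(s)\|\le\int_{J_\pm}\|L\Phi\|\,dt .
$$

Therefore $(L\Phi)|_{J_\pm}\mapsto\mp(\rho_0,\Phi(s))$ is a well-defined linear functional of norm at most $\|\rho_0\|$ on a subspace of $L^1(J_\pm;H)$. Apply the Hahn–Banach theorem on each of the two intervals. This gives $\rho\in L^\infty(I;H)$, of norm at most $\|\rho_0\|$, such that

$$
\int_{J_\pm}(\rho,L\Phi)\,dt=\mp(\rho_0,\Phi(s))\qquad\text{for all }\Phi .
$$

Adding the two identities shows that $\rho$ is a solution.

To identify the trace, let $\varphi\in\mathcal D$ and let $F$ be the absolutely continuous representative of $(\rho,\varphi)$. Take $\Phi=\psi(t)\varphi(x)$ with $\psi(s)=1$. By (2), the identity on $J_+$ becomes

$$
-(\rho_0,\varphi)=\int_s^b(\psi F)'\,dt=-F(s).
$$

Thus $\rho|_s=\rho_0$. ∎

**Lemma 2 (chain rule).** *If $u\in D(A)$, $\varphi\in\mathcal D$ and $\beta$ is admissible, then*

$$
(\beta(u),A_0\varphi)=-(Au,\beta'(u)\varphi).
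$$

*Proof.* For $u\in\mathcal D$, this is (1) with $\zeta=\beta(u)\varphi$. In general, choose $u_n\in\mathcal D$ with $u_n\to u$ in $H$ and a.e., and with $A_0u_n\to Au$ in $H$. Then $\beta(u_n)\to\beta(u)$ in $H$ because $\beta$ is Lipschitz. Also $\beta'(u_n)\varphi\to\beta'(u)\varphi$ in $H$ by dominated convergence. So the identity passes to the limit. ∎

### (i) ⇒ (ii)

Let $\rho$ be a solution and let $\beta$ be admissible. Take a standard mollifier $\omega_\varepsilon$ on $\mathbb R$, supported in $[-\varepsilon,\varepsilon]$, and put

$$
\rho_\varepsilon(t,x)=\int_I\omega_\varepsilon(t-\tau)\rho(\tau,x)\,d\tau .
$$

For a.e. $x$ this function is smooth in $t$. Moreover, $|\partial_t\rho_\varepsilon(t,x)|\le C_\varepsilon\|\rho(\cdot,x)\|_{L^2(I)}$, and the right side belongs to $H$. This bound justifies differentiation under the integral sign below.

Convolving (2) with $\omega_\varepsilon$ gives, for every $t\in(a+\varepsilon,b-\varepsilon)$,

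$$
(\partial_t\rho_\varepsilon(t),\varphi)=(\rho_\varepsilon(t),A_0\varphi)\qquad\text{for all }\varphi\in\mathcal D .
$$

This says that $\rho_\varepsilon(t)\in D(A^*)$ and $A^*\rho_\varepsilon(t)=\partial_t\rho_\varepsilon(t)$. By (i), $\rho_\varepsilon(t)\in D(A)$ and $\partial_t\rho_\varepsilon=-A\rho_\varepsilon$. For these $t$, Lemma 2 yields

$$
\frac{d}{dt}(\beta(\rho_\varepsilon),\varphi)
=-(A\rho_\varepsilon,\beta'(\rho_\varepsilon)\varphi)
=(\beta(\rho_\varepsilon),A_0\varphi).
$$

As $\varepsilon\to0$ we have $\rho_\varepsilon\to\rho$, and hence $\beta(\rho_\varepsilon)\to\beta(\rho)$, in $L^2(I\times\mathbb R^d)$. Thus $\beta(\rho)\in L^\infty(I;H)$ satisfies (2). ∎

### (ii) ⇒ (iii)

Existence is Lemma 1. By linearity, it remains to show that a solution with $\rho|_s=0$ vanishes.

Let $J$ be either $(a,s)$ or $(s,b)$. The function $\sigma=\mathbf 1_J(t)\rho$ still satisfies (3) with $\rho_0=0$, so it is a solution. By (ii), so is

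$$
w=\frac{\sigma^2}{1+\sigma^2}\in (L^1\cap L^\infty)(I\times\mathbb R^d).
$$

Since $w$ vanishes on one side of $s$, we have $w|_s=0$.

Choose $\chi\in\mathcal D$ with $\chi\ge0$ and $\chi=1$ on the unit ball, and set $\chi_n(x)=\chi(x/n)$. Then $|\nabla\chi_n|\le C(1+|x|)^{-1}\mathbf 1_{\{|x|\ge n\}}$. Applying (3) to $w$, we find that for a.e. $t$ and all $n\in\mathbb N$,

$$
\int w(t,x)\chi_n(x)\,dx\le C\int_I\int_{|x|\ge n}w\,\frac{|v|}{1+|x|}\,dx\,d\tau .
$$

If $v$ has compact support, the right side is zero for large $n$. Under (G) it tends to zero, because $w|v|/(1+|x|)$ is integrable on $I\times\mathbb R^d$. By Fatou's lemma, $w=0$. So $\rho=0$ on $J$, for both choices of $J$. ∎

### (iii) ⇒ (i)

Fix $s\in I$, and suppose that $A^*u=\lambda u$ with $\lambda\in\{1,-1\}$. Then $\rho(t)=e^{\lambda(t-s)}u$ satisfies (2), and $\rho|_s=u$. By uniqueness it is the solution from Lemma 1, so

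$$
e^{\lambda(t-s)}\|u\|\le\|u\|\qquad\text{for a.e. }t\in I .
$$

The exponential exceeds $1$ on one side of $s$, so $u=0$. Thus $\ker(1+A^*)=\ker(1-A^*)=\{0\}$.

The range of $1+A$ is dense, because its orthogonal complement is $\ker(1+A^*)$. It is closed, because $A$ is closed and $\|(1+A)g\|^2=\|g\|^2+\|Ag\|^2$ for $g\in D(A)$. Hence, given $f\in D(A^*)$, there is $g\in D(A)$ with

$$
(1-A^*)f=(1+A)g=(1-A^*)g .
$$

Since $1-A^*$ is injective, $f=g\in D(A)$. Therefore $A^*=-A$. This completes the proof of the Theorem. ∎

## 4. Remarks

**Weaker hypotheses suffice.** The proof uses (ii) only for the single function $\beta(r)=r^2/(1+r^2)$. It uses (iii) only through uniqueness at a single time $s\in I$. Each of these weaker statements is therefore equivalent to (i).

**The equivalence (i)⇔(iii) needs no growth condition.** Condition (G) was used only in (ii)⇒(iii), and uniqueness also follows directly from (i). Let $\rho$ be a solution with $\rho|_s=0$, and put

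$$
U(t)=\int_s^t(t-\tau)\rho(\tau)\,d\tau .
$$

Then $U\in C^1(I;H)$, and integrating (3) gives $(U'(t),\varphi)=(U(t),A_0\varphi)$ for all $t\in I$ and $\varphi\in\mathcal D$. So $U'=A^*U=-AU$, and $\|U\|$ is constant. As $U(s)=0$, we get $U=0$ and $\rho=U''=0$. This recovers the criterion of [P2] for all divergence-free $v\in L^2_{\rm loc}$, again without semigroups.

**Condition (G) cannot be dropped from (ii)⇒(i).** Consider Panov's example $v(x,y)=(x^2,-2xy)$ from [P2, §4.1]. This field is smooth and renormalization is a local property, so (ii) holds by the method of characteristics. For $0\ne g\in C_c^\infty(\mathbb R)$, the function

$$
u(x,y)=g(x^2y)\,e^{1/x}\,\mathbf 1_{\{x<0\}}
$$

is smooth, has $\|u\|^2=\frac12\int g^2$, and satisfies $v\cdot\nabla u=-u$. Thus $A^*u=u\neq0$, and (i) fails.
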